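# Optimal stopping of Gaussian processes: a majorizing measure theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the value and the stopping set of the optimal stopping problem of an arbitrary Gaussian process, up to a universal factor multiplying the noise. The mean is arbitrary, and neither the Markov property nor path regularity is assumed. The answer is a majorizing-measure integral in which the process is covered by Gaussian martingales instead of points. It reduces to Talagrand's theorem when all information is available at the outset. As a consequence, the value is determined, in the same sense, by the subproblems with only two dates. For Gauss–Markov bridges with a constant mean-reverting level, we obtain a closed-form two-sided estimate of the optimal stopping boundary and a necessary and sufficient condition for its finiteness.

## 1 Introduction

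Since Snell (1952), the value of an Optimal Stopping Problem (OSP) has been known to be given by a smallest supermartingale majorant. Extracting concrete information from this description has mostly required the Markov property, a low-dimensional state, and smooth coefficients; see Peskir and Shiryaev (2006). The OSP then becomes a free-boundary problem, and each new process or gain function calls for its own analysis.

Gaussian processes illustrate this well. Shepp (1969) solved the OSP of a Brownian bridge, and other gains were treated by Ekström and Wanntorp (2009) and De Angelis and Milazzo (2020). Azze et al. (2022) reached smooth Gauss–Markov Bridges (GMBs), characterized their Optimal Stopping Boundary (OSB) by an integral equation, and raised the question of more general gains. Azze and D'Auria (2025) randomized the terminal value. These works depend on the Markov property. Without it, even fractional Brownian motion has served mainly as a test for numerical methods (Becker et al., 2019; Bayer et al., 2023). Yet a Gaussian OSP is specified by a mean and a covariance, so one would like to know which of their features decide the value and the moment to stop.

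For the expected supremum, this question has a complete answer. The upper bound of Fernique (1975) and the lower bound of Talagrand (1987) express it, up to universal constants, through majorizing measures. Van Handel (2025) explains how to include a mean, and Liu (2025) and Zadik (2026) give information-theoretic proofs. The supremum, however, ignores the order in which information arrives. A martingale can have an arbitrarily large expected supremum while every stopping time earns zero. Prophet inequalities compare the two quantities for independent nonnegative rewards (Krengel and Sucheston, 1977; Samuel-Cahn, 1984), but they deteriorate under dependence, even of a linear kind (Immorlica et al., 2020). Block et al. (2021) use sequential majorizing measures to bound a different quantity, the supremum of a family of martingales.

In this paper we prove a majorizing measure theorem for optimal stopping. Let $X_t=m_t+G_t$, with $m$ deterministic and $G$ centered Gaussian. For a probability measure $\nu$ on Gaussian martingales $M$, put

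$$\mathcal I_\nu(t)=\int_0^\infty\left(\sqrt{\ln\frac{e}{\nu\{M:\|G_t-M_t\|_2\le\varepsilon\}}}-1\right)\mathrm d\varepsilon .$$

We show that, for a universal constant $K$,

$$\inf_\nu\sup_t\{m_t+K^{-1}\mathcal I_\nu(t)\}\le\sup_\tau\mathbb E[X_\tau]\le\inf_\nu\sup_t\{m_t+K\,\mathcal I_\nu(t)\}.$$

The constant does not multiply the mean. For that reason the result also locates the stopping set and covers convex gain functions. It further yields a comparison principle of Sudakov–Fernique type, in which the canonical metric is replaced by $\|G_t-\mathbb E[G_u\mid\mathcal F_t]\|_2$ for $t\le u$. To our knowledge, no two-sided characterization of this kind was available.

Several ingredients are borrowed. Bounding an OSP through martingales goes back to Rogers (2002) and Haugh and Kogan (2004). Our upper bound combines the chaining of Audibert and Bousquet (2007) with mixture martingales in the manner of Robbins and Siegmund (1970). Lemma 2 is Zadik's argument joined to an inequality of Haussler and Opper (1997). Fixing the law of the chosen index is an idea of Fernique, described by van Handel (2025). The new part is the lower bound under the constraint of non-anticipation, together with the construction of a matching measure on martingales.

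Section 2 fixes the setting and proves two auxiliary lemmas. Section 3 recasts the OSP as a family of problems in which the law of the stopping time is prescribed. Section 4 solves these problems and contains most of the work. Section 5 returns to the original OSP and proves the main theorem and the comparison principle. Section 6 treats bridges, and Section 7 concludes.

## 2 Gaussian processes and martingale balls

Let $I$ be a totally ordered set of dates with a greatest element $T$. Let $H$ be a separable closed subspace of $L^2(\Omega,\mathcal F,\mathbb P)$ consisting of centered Gaussian variables, with norm $\|\cdot\|$. Information is described by a nondecreasing family of closed subspaces $(H_t)_{t\in I}$ with $H_T=H$. We put $\mathcal F_t=\sigma(H_t)$ and write $P_t$ for the orthogonal projection onto $H_t$, so that $P_th=\mathbb E[h\mid\mathcal F_t]$. The reward is

$$X_t=m_t+G_t,\qquad m_t\in\mathbb R,\quad G_t\in H_t .$$

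Any Gaussian process with separable linear span has this form in its natural filtration.

For $h\in H$, both $P_th$ and $\exp\{P_th-\|P_th\|^2/2\}$ are martingales. We identify $h$ with the first of them and define

$$R_t(h):=\|G_t-P_th\|,\qquad \mathcal B_t(\varepsilon):=\{h\in H:R_t(h)\le\varepsilon\}.$$

Throughout, $\nu$ denotes a Borel probability measure on $H$, and

$$\mathcal I_\nu(t):=\int_0^\infty\psi\big(\nu(\mathcal B_t(\varepsilon))\big)\,\mathrm d\varepsilon,\qquad \psi(p):=\sqrt{1+\ln(1/p)}-1 .$$

Dilating $G$ and $\nu$ by the same positive factor multiplies $\mathcal I_\nu$ by that factor.

The symbols $\lesssim$ and $\asymp$ hide universal constants. We use three classical facts, where $\zeta$ is standard normal and $z_p$ is its upper $p$-quantile. For the last two, see Ledoux and Talagrand (1991, Sections 1.1 and 3.3).

- **(G1)** There is $c_*>0$ with $\mathbb E[\zeta\mid\zeta\ge z_p]\ge c_*\sqrt{\ln(1/p)}$ for $0<p\le1/2$. For any event $\mathcal A$ of positive probability, $|\mathbb E[\zeta\mid\mathcal A]|\le\sqrt{2\ln(1/\mathbb P(\mathcal A))}$.
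- **(G2)** If $\xi$ is standard Gaussian in $\mathbb R^d$ and $\mathbb P(\xi\in C)\ge1/2$, then $\mathbb P(\mathrm{dist}(\xi,C)>r)\le\mathbb P(\zeta>r)\le e^{-r^2/2}$ for $r\ge0$.
- **(G3)** The maximum of $n$ elements of $H$ at mutual distance at least $\varepsilon$ has mean $\gtrsim\varepsilon\sqrt{\ln n}$.

It is easier to compute with a Laplace-transform version of $\mathcal I_\nu$. For a finite random variable $R\ge0$, let

$$f_R(\lambda):=-\ln\mathbb E\big[e^{-\lambda^2R^2}\big],\qquad \mathsf L(R):=\int_0^\infty f_R(\lambda)\,\lambda^{-2}\,\mathrm d\lambda .$$

We repeatedly use the identity

$$\int_0^\infty(1-e^{-\lambda^2r^2})\lambda^{-2}\,\mathrm d\lambda=\sqrt\pi\,r,\qquad r\ge0. \tag{1}$$

**Lemma 1 (Equivalent forms of the entropy integral).** *We have $\mathsf L(R)\ge\sqrt\pi\,\mathbb E[R]$ and*

$$\mathsf L(R)\asymp\int_0^\infty\psi(\mathbb P(R\le\varepsilon))\,\mathrm d\varepsilon .$$

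*Proof.* The first claim follows from (1) and $-\ln x\ge1-x$.

For $n\ge0$, put $r_n=\inf\{\varepsilon\ge0:\mathbb P(R\le\varepsilon)\ge e^{-2^n}\}$ and $\lambda_n=2^{n/2}/r_n\in(0,\infty]$. We compare both quantities with $\mathbb E[R]+\sum_n2^{n/2}r_n$. For the integral of $\psi$, it suffices to note that

$$\psi(p)\asymp1-p+\sum_{n\ge0}2^{n/2}\mathbb 1(p<e^{-2^n}).$$

If $\lambda\ge\lambda_n$, then $\mathbb E[e^{-\lambda^2R^2}]\le2e^{-2^n}$, so $f_R(\lambda)\ge2^n/4$. Hence $f_R(\lambda)\ge\frac18\sum_n2^n\mathbb 1(\lambda\ge\lambda_n)$, and $\mathsf L(R)\ge\frac18\sum_n2^{n/2}r_n$.

If $\lambda\le\lambda_n$, then $f_R(\lambda)\le2^n+\lambda^2r_n^2\le2^{n+1}$. In particular, $f_R(\lambda)\le e^2\,\mathbb E[1-e^{-\lambda^2R^2}]$ for $\lambda\le\lambda_0$. Splitting the integral at the points $\lambda_n$ gives $\mathsf L(R)\le e^2\sqrt\pi\,\mathbb E[R]+4\sum_n2^{n/2}r_n$. ∎

Accordingly, we set

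$$f_t(\lambda):=-\ln\int e^{-\lambda^2R_t^2}\,\mathrm d\nu,\qquad \Lambda_\nu(t):=\int_0^\infty f_t(\lambda)\lambda^{-2}\,\mathrm d\lambda\asymp\mathcal I_\nu(t).$$

The map $\nu\mapsto\Lambda_\nu(t)$ is convex.

The next lemma does not involve the filtration. We include the proof because we need the version with a mean.

**Lemma 2 (Minoration of a maximum).** *Let $\mu$ be a probability measure on a finite set, and let $Z_t\in H$ and $y_t\in\mathbb R$ for each $t$ in that set. Put $\phi_t(\lambda)=-\ln\int e^{-\lambda^2\|Z_t-Z_u\|^2}\mu(\mathrm du)$. Then*

$$\mathbb E\Big[\max_t(Z_t-y_t)\Big]+\int y\,\mathrm d\mu\ge\frac1{4\sqrt2}\int\!\!\int_0^\infty\phi_t(\lambda)\lambda^{-2}\,\mathrm d\lambda\,\mu(\mathrm dt).$$

*Proof.* Write $Z_t=\langle\mathbf v_t,\xi\rangle$ with $\xi$ standard Gaussian in $\mathbb R^d$. Take $\theta\sim\mu$ independent of $\xi$, and put $Y=\lambda\mathbf v_\theta+\xi$. The function

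$$\lambda\mapsto\max_t\Big\{Z_t-y_t-\frac\lambda2|\mathbf v_t-\mathbf v_\theta|^2\Big\}$$

is piecewise linear and bounded below by $Z_\theta-y_\theta$. Its slope is almost everywhere $-\frac12|\mathbf v_{\hat t}-\mathbf v_\theta|^2$, where $\hat t$ is the first maximizer. Expanding the square shows that, for each $\lambda$, $\hat t$ is a function of $Y$. Therefore the left-hand side of the claim is at least

$$\frac12\int_0^\infty\mathrm{mmse}(\lambda)\,\mathrm d\lambda,\qquad \mathrm{mmse}(\lambda):=\mathbb E\big|\mathbf v_\theta-\mathbb E[\mathbf v_\theta\mid Y]\big|^2 .$$

The mutual information between $\theta$ and $Y$ is $\mathrm{MI}(\lambda)=\int_0^\lambda r\,\mathrm{mmse}(r)\,\mathrm dr$ (Guo et al., 2005). By Fubini's theorem, the last bound equals $\frac12\int_0^\infty\mathrm{MI}(\lambda)\lambda^{-2}\mathrm d\lambda$.

Let $p_t$ be the density of $\lambda\mathbf v_t+\xi$, and put $q=\int p_t\,\mu(\mathrm dt)$ and $\tilde q=\int\sqrt{p_t}\,\mu(\mathrm dt)$. The variable $(q/(\sqrt{p_\theta}\,\tilde q))(Y)$ has mean one. Two applications of Jensen's inequality give

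$$\mathrm{MI}(\lambda)=\mathbb E\Big[\ln\frac{p_\theta}{q}(Y)\Big]\ge-\mathbb E\Big[\ln\frac{\tilde q}{\sqrt{p_\theta}}(Y)\Big]\ge\int\phi_t(\lambda/\sqrt8)\,\mu(\mathrm dt).$$

Here we used $\int\sqrt{p_tp_u}=e^{-\lambda^2|\mathbf v_t-\mathbf v_u|^2/8}$. A change of variable concludes the proof. ∎

## 3 Two equivalent formulations of the OSP

The OSP of interest is

$$V(X):=\sup_\tau\mathbb E[X_\tau], \tag{2}$$

where $\tau$ ranges over the $I$-valued stopping times with finitely many values. For a continuous process on a compact interval, dominated convergence shows that (2) is the usual value.

We call *rule* a stopping time with finitely many values that may also use auxiliary variables independent of $H$. For a finitely supported probability measure $\mu$ on $I$, consider the constrained OSP

$$F(\mu):=\sup\{\mathbb E[G_\tau]:\tau\text{ is a rule with law }\mu\}. \tag{3}$$

For Brownian motion, problems with such a constraint were studied by Beiglböck et al. (2018) and Bayraktar and Miller (2019).

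**Proposition 1 (Equivalence of the OSPs).** *We have*

$$V(X)=\sup_\mu\Big\{\int m\,\mathrm d\mu+F(\mu)\Big\}.$$

*Moreover, $F(\mu)\ge0$, and $\mathbb E[G_\tau]$ is unchanged if a martingale $P_th$ is subtracted from $G_t$. Finally, if countably many rules $\tau_j$ and weights $\alpha_j\ge0$ satisfy $\sum_j\alpha_j\mathrm{Law}(\tau_j)\le\kappa\mu$, then*

$$\sum_j\alpha_j\mathbb E[G_{\tau_j}]\le\kappa F(\mu). \tag{4}$$

*Proof.* Conditioning on the auxiliary variables shows that rules do no better than stopping times in (2). This gives the formula for $V$. A date drawn independently of $H$ earns zero, so $F\ge0$. The invariance is optional sampling. For (4), use $\tau_j$ with probability $\alpha_j/\kappa$. With the remaining probability, draw an independent date so that the overall law is $\mu$. ∎

**Example 1 (Convex gains).** Let $\mathbf Y_t$ be a random vector with coordinates in $\mathbb R+H_t$, and let $g_t$ be a finite convex function. Write $g_t=\sup_{j\ge1}\ell_{t,j}$ with $\ell_{t,j}$ affine. Order the pairs $(t,j)$ first by $t$ and then by decreasing $j$, and put $H_{(t,j)}=H_t$. By monotone convergence, $\sup_\tau\mathbb E[g_\tau(\mathbf Y_\tau)]$ is the value (2) of the Gaussian process $\ell_{t,j}(\mathbf Y_t)$. Our general results therefore apply to convex gains in any dimension.

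## 4 Solution of the constrained OSP

We begin with the upper bound.

**Proposition 2 (Chaining with martingales).** *For every rule $\tau$ and every $\nu$, $\mathbb E[G_\tau]\le6\,\mathbb E[\Lambda_\nu(\tau)]$.*

*Proof.* Let $I_0$ be the support of $\tau$. We may assume that $\Lambda_\nu$ is finite on $I_0$.

The span of $\{P_sG_t:s,t\in I_0\}$ is finite-dimensional and invariant under $P_s$ for $s\in I_0$. Projecting $h$ onto it does not increase $R_t(h)$ for $t\in I_0$. We may thus assume that $\nu$ is carried by this span. Lemma 1, applied at $\max I_0$, gives $\int\|h\|\,\nu(\mathrm dh)<\infty$.

For $n\in\mathbb Z$ and $t\in I_0$, define

$$\nu_n^t:=e^{f_t(2^n)-4^nR_t^2}\,\nu,\qquad Y_n^t:=\int P_th\,\nu_n^t(\mathrm dh).$$

As $n\to-\infty$, $Y_n^t$ converges in $H$ to the martingale $P_t\int h\,\nu(\mathrm dh)$. As $n\to\infty$, it converges to $G_t$. Indeed, the nonnegativity of the relative entropy of $\nu_n^t$ with respect to $\nu$, followed by the monotonicity of $f_t$, yields

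$$\|G_t-Y_n^t\|^2\le\int R_t^2\,\mathrm d\nu_n^t\le4^{-n}f_t(2^n)\le2^{-n}\Lambda_\nu(t).$$

For fixed $n$, the process

$$L_t:=\iint\exp\Big\{2^nP_t(h'-h)-\frac{4^n}2\|P_t(h'-h)\|^2\Big\}\nu(\mathrm dh)\,\nu(\mathrm dh')$$

is a positive martingale with mean one. We have $\frac12\|P_t(h'-h)\|^2\le R_t(h)^2+4R_t(h')^2$. Jensen's inequality for $\nu_n^t\otimes\nu_{n+1}^t$ therefore gives

$$\ln L_t\ge2^n(Y_{n+1}^t-Y_n^t)-f_t(2^n)-f_t(2^{n+1}).$$

Since $\ln L_\tau\le L_\tau-1$ and $\mathbb E[L_\tau]=1$, we obtain

$$\mathbb E[Y_{n+1}^\tau-Y_n^\tau]\le2^{-n}\,\mathbb E[f_\tau(2^n)+f_\tau(2^{n+1})].$$

Sum over $n\in\mathbb Z$ and use $\sum_n2^{-n}f_t(2^n)\le2\Lambda_\nu(t)$. ∎

For the rest of the section, fix a finitely supported law $\mu$ and write $F=F(\mu)$. We cut $\mu$ into *layers*, across each of which the probability of not having stopped is halved.

Let $\mathsf q$ be the quantile function of $\mu$. For $k\ge0$, let $\mu_k$ be the law of $\mathsf q(U)$, with $U$ uniform on $(1-2^{-k},1-2^{-k-1})$. Then

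$$\mu=\sum_{k\ge0}w_k\mu_k,\qquad w_k:=2^{-k-1}.$$

Put $t_k=\max\operatorname{supp}\mu_k$ and $Q_k=P_{t_k}$, with $Q_k=0$ for $k<0$. For $t\in\operatorname{supp}\mu_k$ we have $Q_{k-1}\le P_t\le Q_k$. The sequence $Q_k$ is eventually constant.

We remove from $G$ the martingale that, during each layer, tracks the average reward of the next one:

$$g_k:=\int G_u\,\mu_k(\mathrm du),\qquad h^*:=\sum_{k\ge0}(Q_k-Q_{k-1})g_{k+1},\qquad Z_t:=G_t-P_th^* .$$

By Proposition 1, every rule earns the same from $Z$ as from $G$. Let

$$\sigma_t:=\|Z_t\|,\qquad N_k(x):=\sum_{\ell\ge0}2^{\ell/2}\|Q_{k-2^\ell}x\|,\qquad \phi_{k,t}(\lambda):=-\ln\int e^{-\lambda^2\|Z_t-Z_u\|^2}\mu_k(\mathrm du),$$

and define

$$\mathsf s_k:=\int\sigma_t\,\mu_k(\mathrm dt),\qquad \mathsf o_k:=\int\sigma_t\sqrt{\ln(2+\sigma_t/\mathsf s_k)}\,\mu_k(\mathrm dt),$$

$$\mathsf e_k:=\int\!\!\int_0^\infty\phi_{k,t}(\lambda)\lambda^{-2}\,\mathrm d\lambda\,\mu_k(\mathrm dt),\qquad \mathsf n_k:=\int N_k(Z_t)\,\mu_k(\mathrm dt).$$

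When $\mathsf s_k=0$, all four are zero. These numbers measure, respectively, the size of the rewards in layer $k$, the contribution of unusually large ones, their metric entropy, and the part of them that is known long in advance.

A bar denotes the weighted sum, as in $\bar{\mathsf s}=\sum_kw_k\mathsf s_k$. The sums $\bar{\mathsf s}$ and $\bar{\mathsf n}$ are finite, because $N_k(x)\le4\sqrt k\,\|x\|$. We will show that $F$ is comparable to the explicit quantity

$$\mathcal E(\mu):=\bar{\mathsf s}+\bar{\mathsf e}+\bar{\mathsf n}.$$

Two conventions shorten the description of rules. To *defer to layer $j$* means to stop at a date drawn from $\mu_j$ independently of everything else. This is allowed whenever the decision to do so is made by date $t_{j-1}$. The resulting contribution to $\mathbb E[Z_\tau]$ is at most $\mathsf s_j$ in absolute value. The *standardization* of $x\in H$ is $x/\|x\|$, or a fresh auxiliary standard normal variable if $x=0$.

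We also record that

$$\sum_kw_k(\mu_k+\mu_{k+1})\le3\mu,\qquad \sum_kw_k\mathsf s_{k+1}\le2\bar{\mathsf s}. \tag{5}$$

**Proposition 3 (Size of the rewards).** $\bar{\mathsf s}\lesssim F$.

*Proof.* Let $\delta_k=\int\|G_t-P_tg_{k+1}\|\,\mu_k(\mathrm dt)$. Draw $t\sim\mu_k$, stop at $t$ if $G_t>P_tg_{k+1}$, and otherwise defer to layer $k+1$. Given $t$, this rule earns $\mathbb E[(G_t-P_tg_{k+1})^+]$. It therefore earns $\delta_k/\sqrt{2\pi}$ in total, and its law is at most $\mu_k+\mu_{k+1}$. By (4) and (5), $\bar\delta\le3\sqrt{2\pi}\,F$.

Put $d_k=\|Q_k(g_{k+1}-h^*)\|$. Since $(Q_k-Q_{k-1})(g_{k+1}-h^*)=0$, we have $d_0=0$ and

$$d_k\le\|Q_{k-1}(g_{k+1}-g_k)\|+d_{k-1}\le\delta_k+d_{k-1}.$$

The last step uses $Q_{k-1}(g_{k+1}-g_k)=\int Q_{k-1}(P_tg_{k+1}-G_t)\,\mu_k(\mathrm dt)$. For $t\in\operatorname{supp}\mu_k$, we have $\sigma_t\le\|G_t-P_tg_{k+1}\|+d_k$. Thus $\mathsf s_k\le2\sum_{j\le k}\delta_j$, and $\bar{\mathsf s}\le4\bar\delta$. ∎

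**Proposition 4 (Unusually large rewards).** $\bar{\mathsf o}\lesssim F$.

*Proof.* Take $k$ with $\mathsf s_k>0$, and put $p_t=(2+\sigma_t/\mathsf s_k)^{-1}\le1/2$. Draw $t$ from the probability measure $(3p_t)^{-1}\mu_k(\mathrm dt)$. Stop at $t$ if the standardization of $Z_t$ is at least $z_{p_t}$, and otherwise defer to layer $k+1$.

The law of this rule is at most $\mu_k+\mu_{k+1}$. By (G1), it earns at least $c_*\mathsf o_k/3-\mathsf s_{k+1}$. Hence $c_*\bar{\mathsf o}/3\le3F+2\bar{\mathsf s}$ by (4) and (5), and Proposition 3 applies. ∎

Within one layer, a threshold rule recovers what a decision maker with full foresight could earn, up to the two quantities just controlled.

**Proposition 5 (Entropy within a layer).** $\bar{\mathsf e}\lesssim F$.

*Proof.* Take $k$ with $\mathsf s_k>0$. Visit the dates of $\operatorname{supp}\mu_k$ in increasing order. Stop at $t$ if $Z_t>y_t$, and toss an auxiliary coin if $Z_t=y_t$. Choose the real thresholds $y_t$ and the biases of the coins successively, so that the probability of stopping at $t$ in this way is $\mu_k(\{t\})/2$. This is possible because the probability of reaching $t$ is at least $(1+\mu_k(\{t\}))/2$. If no stop has occurred, defer to layer $k+1$.

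The resulting rule $\tau_k$ has law at most $\mu_k+\mu_{k+1}$, and

$$\mathbb E[Z_{\tau_k}]\ge\frac12\int y\,\mathrm d\mu_k-\mathsf s_{k+1}. \tag{6}$$

Write $Z_t=\langle\mathbf v_t,\xi\rangle$ with $\xi$ standard Gaussian, and let

$$C=\{x:\langle\mathbf v_t,x\rangle\le y_t\text{ for all }t\in\operatorname{supp}\mu_k\}.$$

The rule defers with probability $1/2$, and it does so only if $\xi\in C$. By (G2), $\rho=\mathrm{dist}(\xi,C)$ satisfies $\mathbb E[e^{\rho^2/4}]\le2$. Moreover, $Z_t-y_t\le\sigma_t\rho$.

Put $\beta_t=\sqrt{8\ln(2+\sigma_t/\mathsf s_k)}$. If $\rho>\beta_t$, then $\sigma_t\le\mathsf s_ke^{\rho^2/8}$. Since $\rho\le2e^{\rho^2/8}$, it follows in all cases that

$$Z_t-y_t-\sigma_t\beta_t\le2\mathsf s_ke^{\rho^2/4}.$$

Apply Lemma 2 to $\mu_k$ and the numbers $y_t+\sigma_t\beta_t$, and then use (6):

$$\frac{\mathsf e_k}{4\sqrt2}\le4\mathsf s_k+\sqrt8\,\mathsf o_k+\int y\,\mathrm d\mu_k\le4\mathsf s_k+\sqrt8\,\mathsf o_k+2\mathsf s_{k+1}+2\,\mathbb E[Z_{\tau_k}].$$

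Sum with weights $w_k$, and use (4), (5), and Propositions 3 and 4. ∎

The probability of reaching layer $k$ from layer $k-2^\ell$ is of order $2^{-2^\ell}$. This leaves room to select the survivors according to what is already known about their reward.

**Proposition 6 (Information known in advance).** $\bar{\mathsf n}\lesssim F$.

*Proof.* Fix an integer $\ell_0\ge2$, to be chosen later, and put $p_\ell=2^{-2^{\ell-2}}$. For each $k$, define a rule $\tau_k$ as follows.

Draw $t\sim\mu_k$. For each $\ell\ge\ell_0$ with $2^\ell\le k$, let

$$\Delta_\ell=Q_{k-2^\ell}-Q_{k-2^{\ell+1}},$$

and let $\zeta_\ell$ be the standardization of $\Delta_\ell Z_t$. Given $t$, these variables are independent, and $\zeta_\ell$ is known at date $t_{k-2^\ell}$. Run the tests $\zeta_\ell\ge z_{p_\ell}$ in decreasing order of $\ell$. If the first failure occurs at $\ell$, defer to layer $j=k-2^\ell+1$. If every test is passed, or if there are no tests, stop at $t$.

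Give $\tau_k$ the weight $\alpha_k=w_k/\prod_\ell p_\ell$, where the product runs over its tests. Passing all tests then has weighted probability $w_k$. A first failure at $\ell$ has weighted probability at most

$$w_k\prod_{i=\ell_0}^{\ell}p_i^{-1}\le w_k\,2^{2^{\ell-1}}=2w_j\,2^{-2^{\ell-1}}. \tag{7}$$

Each pair $(j,\ell)$ arises from one $k$, and $2\sum_{\ell\ge2}2^{-2^{\ell-1}}\le1$. Hence $\sum_k\alpha_k\mathrm{Law}(\tau_k)\le2\mu$.

Given $t$ and that all tests are passed, (G1) shows that the mean of $Z_t$ is

$$\gtrsim\sum_{\ell\ge\ell_0}2^{\ell/2}\|\Delta_\ell Z_t\|\ge\frac14\sum_{\ell\ge\ell_0}2^{\ell/2}\|Q_{k-2^\ell}Z_t\|\ge\frac14\big(N_k(Z_t)-3\cdot2^{\ell_0/2}\sigma_t\big).$$

The middle inequality uses $Q_{k-2^\ell}=\sum_{i\ge\ell}\Delta_i$. These outcomes therefore contribute at least $c(\bar{\mathsf n}-3\cdot2^{\ell_0/2}\bar{\mathsf s})$ to $\sum_k\alpha_k\mathbb E[Z_{\tau_k}]$, where $c>0$ does not depend on $\ell_0$.

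Now condition on $t$, on a first failure at $\ell$, and on the date $u\sim\mu_j$ to which the rule defers. By (G1), the conditional mean of $\zeta_i$ is at most $2^{i/2}$ in absolute value for $i\ge\ell$. It is zero for $i<\ell$. Also, $|\langle Z_u,\zeta_i\rangle|\le\|Q_{k-2^i}Z_u\|$, and $k-2^i\le j-2^{i-1}$ for $i>\ell$. Thus the conditional mean of $Z_u$ is at most

$$2^{\ell/2}\sigma_u+\sqrt2\,N_j(Z_u)$$

in absolute value. By (7), all deferrals together contribute at least $-2\eta(\bar{\mathsf s}+\bar{\mathsf n})$, where $\eta=\sum_{\ell\ge\ell_0}2^{\ell/2}2^{-2^{\ell-1}}$. Inequality (4) gives

$$c\big(\bar{\mathsf n}-3\cdot2^{\ell_0/2}\bar{\mathsf s}\big)-2\eta(\bar{\mathsf s}+\bar{\mathsf n})\le2F.$$

Choose $\ell_0$ so that $\eta\le c/4$, and apply Proposition 3. ∎

It remains to show that nothing else can be gained. We do so by constructing a random martingale that follows $h^*$, apart from independent excursions toward randomly chosen future rewards.

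**Proposition 7 (Construction of the majorizing measure).** *There is a measure $\nu$ with $\int\Lambda_\nu\,\mathrm d\mu\lesssim\mathcal E(\mu)$.*

*Proof.* For $0\le j\le i$, take a Bernoulli variable $\eta_{ji}$ with parameter $q_{ji}=\frac124^{j-i}$ and a date $U_{ji}\sim\mu_i$, all independent. Let $\nu$ be the law of the $H$-valued random element

$$h=h^*+\sum_{0\le j\le i}\eta_{ji}(1-Q_{j-1})Z_{U_{ji}}.$$

The sum has finitely many nonzero terms almost surely. Indeed, the terms vanish for all large $j$, and $\sum_iq_{ji}<\infty$ for each $j$.

Fix $k$ and $t\in\operatorname{supp}\mu_k$. The projection $P_t$ annihilates the terms with $j>k$. Hence

$$R_t(h)\le\sigma_t+W_k,\qquad W_k:=\sum_{j\le k}\sum_{i\ge j}\eta_{ji}\sigma_{U_{ji}}. \tag{8}$$

For $j\le k$, we have

$$Z_t-P_t(1-Q_{j-1})Z_u=Q_{j-1}Z_t+P_t(1-Q_{j-1})(Z_t-Z_u).$$

On the event $\{\eta_{jk}=1\}$, it follows that

$$R_t(h)\le\|Q_{j-1}Z_t\|+\|Z_t-Z_{U_{jk}}\|+W_k', \tag{9}$$

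where $W_k'\le W_k$ omits the term $(j,k)$ and is independent of $(\eta_{jk},U_{jk})$.

For $\ell\ge0$, take $j=\max\{k+1-2^\ell,0\}$. Then $\ln(1/q_{jk})\le2^{\ell+1}$, and $\|Q_{j-1}Z_t\|$ equals $\rho_\ell:=\|Q_{k-2^\ell}Z_t\|$. From (8), (9), and $(a+b+c)^2\le3(a^2+b^2+c^2)$, we obtain

$$f_t(\lambda/\sqrt3)\le f_{W_k}(\lambda)+\phi_{k,t}(\lambda)+\chi(\lambda), \tag{10}$$

where

$$\chi(\lambda):=\min\Big\{\lambda^2\sigma_t^2,\ \min_{\ell\ge0}\big(2^{\ell+1}+\lambda^2\rho_\ell^2\big)\Big\}.$$

To integrate $\chi$, put $\rho_{-1}=\sigma_t$ and $\kappa_\ell=2^{\ell/2}/\rho_\ell$ for $\ell\ge-1$. This sequence is nondecreasing and eventually infinite. We have $\chi(\lambda)\le\lambda^2\sigma_t^2$ on $(0,\kappa_{-1}]$, and $\chi\le3\cdot2^\ell$ on $(\kappa_{\ell-1},\kappa_\ell]$. Therefore

$$\int_0^\infty\chi(\lambda)\lambda^{-2}\,\mathrm d\lambda\le6\big(\sigma_t+N_k(Z_t)\big). \tag{11}$$

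To bound $\mathsf L(W_k)$, consider the weights $\omega_{ji}=\frac142^{j-k}2^{j-i}$ for $j\le k$ and $i\ge j$. Their sum is at most one, so the Cauchy–Schwarz inequality gives $W_k^2\le\sum\eta_{ji}\sigma_{U_{ji}}^2/\omega_{ji}$. By independence and a change of variable,

$$\mathsf L(W_k)\le\sum_{j\le k}\sum_{i\ge j}\omega_{ji}^{-1/2}\,\mathsf L(\eta_{ji}\sigma_{U_{ji}}).$$

Since $-\ln(1-x)\le2x$ for $0\le x\le1/2$, identity (1) gives $\mathsf L(\eta_{ji}\sigma_{U_{ji}})\le\sqrt\pi\,4^{j-i}\mathsf s_i$. Using $w_k=2^{i-k}w_i$, we conclude that

$$\sum_kw_k\mathsf L(W_k)\le2\sqrt\pi\sum_iw_i\mathsf s_i\sum_{j\le i}2^{-(i-j)/2}\sum_{k\ge j}2^{-(k-j)/2}\lesssim\bar{\mathsf s}. \tag{12}$$

Integrate (10) against $\lambda^{-2}\mathrm d\lambda\,\mu_k(\mathrm dt)$ and sum with weights $w_k$. The claim follows from (11) and (12). ∎

**Theorem 1 (Solution of the constrained OSP).** *For every finitely supported probability measure $\mu$ on $I$,*

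$$F(\mu)\asymp\inf_\nu\int\mathcal I_\nu\,\mathrm d\mu\asymp\mathcal E(\mu).$$

*Proof.* Propositions 2 and 7, followed by Propositions 3, 5, and 6, give

$$F(\mu)\le6\inf_\nu\int\Lambda_\nu\,\mathrm d\mu\lesssim\mathcal E(\mu)\lesssim F(\mu).$$

Lemma 1 allows us to replace $\Lambda_\nu$ by $\mathcal I_\nu$. ∎

**Remark 1.** The lower bound is constructive. Each of Propositions 3–6 applies (4) to one explicit mixture of rules, and these rules only compare linear functionals of the observations with thresholds. The best of the four mixtures has law $\mu$ and earns a universal fraction of $F(\mu)$.

## 5 Solution of the original OSP

We now remove the constraint on the law.

**Theorem 2 (Majorizing measure theorem for optimal stopping).** *There is a universal constant $K$ such that the following holds for every process $X=m+G$ as in Section 2.*

*(i) For every $\nu$, $\;V(X)\le\sup_{t\in I}\{m_t+K\,\mathcal I_\nu(t)\}$.*

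*(ii) For some $\nu$, $\;\sup_{t\in I}\{m_t+K^{-1}\mathcal I_\nu(t)\}\le V(X)$.*

*Proof.* Part (i) follows from Proposition 2 and Lemma 1.

For (ii), assume that $V:=V(X)$ is finite. By Propositions 3–7, there is a universal $c>0$ such that every finitely supported $\mu$ admits a $\nu$ with $c\int\Lambda_\nu\,\mathrm d\mu\le F(\mu)$.

Fix a finite set $I_0\subset I$ and $\varepsilon>0$. The set

$$\mathcal C=\{y\in\mathbb R^{I_0}:y\ge m+c\Lambda_\nu\text{ on }I_0\text{ for some }\nu\}$$

is convex. If $\mu$ has support $I_0$, the corresponding $\nu$ provides a point $y=m+c\Lambda_\nu$ of $\mathcal C$ with

$$\int y\,\mathrm d\mu\le\int m\,\mathrm d\mu+F(\mu)\le V. \tag{13}$$

Suppose that $\mathcal C$ does not meet the open convex set $\{y:\max_ty_t<V+\varepsilon\}$. Separation then gives a probability measure $\mu$ on $I_0$ with $\int y\,\mathrm d\mu\ge V+\varepsilon$ on $\mathcal C$. Since $y\ge m$ on $\mathcal C$, a small perturbation of $\mu$ has support $I_0$ and satisfies $\int y\,\mathrm d\mu>V$ on $\mathcal C$. This contradicts (13). Hence some $\nu$ satisfies $m+c\Lambda_\nu\le V+\varepsilon$ on $I_0$.

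To pass to all of $I$, choose an orthonormal basis and regard $H$ as a subset of $\mathbb R^{\mathbb N}$ with the product topology. Closed balls of $H$ are compact in this topology, and $R_t$ is lower semicontinuous on each of them. Define

$$\mathcal K(t,\varepsilon)=\{\nu:\ m_t+c\Lambda_\nu(t)\le V+\varepsilon,\ \ m_T+c\Lambda_\nu(T)\le V+1\}.$$

By Lemma 1 at $T$, the integral $\int\|h\|\,\nu(\mathrm dh)$ is uniformly bounded on these sets. They are therefore tight, and their weak limit points are carried by $H$. If $\nu_n\to\nu$ along such a set, the portmanteau theorem on large balls gives

$$\limsup_n\int e^{-\lambda^2R_u^2}\,\mathrm d\nu_n\le\int e^{-\lambda^2R_u^2}\,\mathrm d\nu$$

for every $u$ and $\lambda$. Fatou's lemma yields $\Lambda_\nu(u)\le\liminf_n\Lambda_{\nu_n}(u)$.

The sets $\mathcal K(t,\varepsilon)$ are thus compact, and we have shown that their finite intersections are nonempty. By Lemma 1, any measure in their common intersection proves (ii). ∎

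**Remark 2.** If $H_t=H$ for all $t$, then $V(X)$ is the supremum of $\mathbb E[\max_{t\in I_0}X_t]$ over finite sets $I_0$, and the $\mathcal B_t(\varepsilon)$ are ordinary balls. Theorem 2 is then the majorizing measure theorem with a mean. At the other extreme, if $G$ is a martingale, the measure $\nu=\delta_{G_T}$ gives $\mathcal I_\nu=0$ and $V(X)=\sup_tm_t$.

The freedom in the mean matters even for centered processes, because conditioning creates a mean. Given $\mathcal F_t$, the future $(X_u)_{u\ge t}$ is Gaussian, with mean $x_u=\mathbb E[X_u\mid\mathcal F_t]$ and noise $G_u^t=G_u-P_tG_u$. Its information is described by the subspaces $H_u\ominus H_t$. The stopping set at date $t$ is the set of prediction curves

$$\mathcal D_t:=\{x=(x_u)_{u\ge t}:V(x+G^t)=x_t\}.$$

When $I$ is finite, backward induction shows that it is optimal to stop when the prediction curve first enters $\mathcal D_t$. Write $\mathcal I_\nu^t$ for the entropy integral of $G^t$.

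**Corollary 1 (Shape of the stopping set).** *If some $\nu$ satisfies*

$$x_t-x_u\ge K\,\mathcal I_\nu^t(u)\quad\text{for all }u\ge t,$$

*then $x\in\mathcal D_t$. Conversely, if $x\in\mathcal D_t$, then some $\nu$ satisfies these inequalities with $K^{-1}$ in place of $K$.*

*Proof.* Apply Theorem 2 to $x+G^t$. ∎

In words, one should stop when the expected losses from waiting dominate an entropy profile of the future noise.

The second consequence concerns

$$D(t,u):=\|G_t-\mathbb E[G_u\mid\mathcal F_t]\|,\qquad t\le u.$$

The number $D(t,u)/\sqrt{2\pi}$ is the value of the centered OSP in which only the dates $t$ and $u$ are allowed. For every $h\in H$,

$$D(t,u)\le R_t(h)+R_u(h). \tag{14}$$

**Theorem 3 (Comparison of OSPs).** *Let $G$ and $G'$ be centered Gaussian processes on the same dates, each with its own filtration as in Section 2. If $D'(t,u)\le D(t,u)$ for all $t\le u$, then, for every $m$,*

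$$V\big(m+G'/(12K^2)\big)\le V(m+G).$$

*Proof.* Fix a finite set $I_0\subset I$ containing $T$. We construct a Borel map $h\mapsto h'$ from $H$ to $H'$ such that

$$R_t'(h')\le12R_t(h),\qquad t\in I_0. \tag{15}$$

For $i\in\mathbb Z$, let $u_i$ be the greatest $u\in I_0$ with $R_u(h)\le2^i$, if there is one. Let $v_1<\dots<v_p=T$ be the distinct values of this nondecreasing sequence, and put

$$h'=\sum_{l=1}^p(P'_{v_l}-P'_{v_{l-1}})G'_{v_l},\qquad P'_{v_0}:=0.$$

This map is Borel and takes finitely many values.

Let $d_l=R'_{v_l}(h')$. Then $d_1=0$, and $G'_{v_l}-P'_{v_l}h'=P'_{v_{l-1}}(G'_{v_l}-h')$. By the hypothesis and (14),

$$d_l\le d_{l-1}+D'(v_{l-1},v_l)\le d_{l-1}+R_{v_{l-1}}(h)+R_{v_l}(h).$$

If $v_l=u_i$, then $v_1,\dots,v_l$ have the form $u_{i'}$ for distinct indices $i'\le i$. Hence $d_l\le2\sum_{i'\le i}2^{i'}=4\cdot2^i$. Whenever $t\in I_0$ and $R_t(h)\le2^i$, we have $t\le u_i$, and so

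$$R'_t(h')\le D'(t,u_i)+R'_{u_i}(h')\le6\cdot2^i .$$

Taking the infimum over such $i$ proves (15).

Let $\nu$ be given by Theorem 2(ii) for $m+G$, and let $\nu'$ be its image under $h\mapsto h'$. By (15), $\mathcal I'_{\nu'}\le12\,\mathcal I_\nu$ on $I_0$. By Theorem 2(i), the value of $m+G'/(12K^2)$ on the dates $I_0$ is at most $\max_{I_0}\{m+K^{-1}\mathcal I_\nu\}\le V(m+G)$. Take the supremum over $I_0$. ∎

**Remark 3.** If the conclusion of Theorem 3 is required on every subset of dates, then the condition $D'\lesssim D$ is also necessary, as the two-date problems show.

Unlike in the Sudakov–Fernique inequality, the constant cannot be removed. For independent standard normal variables $\xi_1$ and $\xi_2$, consider $G=(\xi_1,2\xi_1,0)$ and $G'=(\xi_1,2\xi_2,0)$ in their natural filtrations. Then $D=D'$, but

$$V(G)=\sqrt{2/\pi}<\mathbb E\big[\max\{\xi_1,\sqrt{2/\pi}\}\big]=V(G').$$

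## 6 Gaussian bridges

When the mean vanishes, the value has a simpler description whose proof is elementary. Let $Y_t=G_t-\mathbb E[G_T\mid\mathcal F_t]$. This process is pinned at $Y_T=0$, and it equals $G$ if $G$ is a bridge. We interpret $\mathbb E[\sup_tY_t]$ as the supremum of the expected maxima over finite sets of dates.

**Proposition 8 (Prophet inequality for Gaussian bridges).** $V(G)\le\mathbb E[\sup_tY_t]\le3V(G)$.

*Proof.* Since $V(G)=V(Y)$, the first inequality is clear. For the second, we may take $I$ finite. Let $M\ge0$ be a median of $Y^*=\max_tY_t$, and let $\sigma=\max_t\|Y_t\|$.

Stopping when $Y$ first reaches $[M,\infty)$, and otherwise at $T$, earns at least $M/2$. The two-date problems give $V(G)\ge\sigma/\sqrt{2\pi}$. By (G2), $\mathbb E[Y^*]\le M+\sigma/\sqrt{2\pi}\le3V(G)$. ∎

Locating the OSB requires Theorem 2, since the starting point introduces a mean. We carry this out for GMBs whose mean-reverting level is constant and equal to the pinning point $z$. After the change of time used by Azze et al. (2022), such a process has the form

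$$X_s=z+a(s)(y+B_s),\quad 0\le s<\infty,\qquad X_\infty=z,$$

where $B$ is a standard Brownian motion. We assume only that $a$ is continuous and strictly decreasing, with $a(0)=1$ and $a(\infty)=0$.

Put $A=1-a$, $G_s=a(s)B_s$, and $G_\infty=0$. Immediate stopping is optimal exactly when

$$\mathbb E[G_\tau]\le y\,\mathbb E[A(\tau)]\quad\text{for all }\tau. \tag{16}$$

The OSB at time zero is therefore $z+b$, where $b\in[0,\infty]$ is the infimum of the $y$ satisfying (16). The OSB at a later time $s$ is obtained by replacing $a$ with $a(s+\cdot)/a(s)$ and multiplying the resulting $b$ by $a(s)$.

Let $S_v=A^{-1}(v)$ for $0<v<1$. For $j\in\mathbb Z$, let $\varsigma_j=2^{j/2}a(2^j)$, and let $\varsigma_n^*$ be the supremum of $\min_{j\in E}\varsigma_j$ over sets $E\subset\mathbb Z$ of $n$ elements. Define

$$\Gamma:=\sup_{n\ge1}\varsigma_n^*\sqrt{\ln(n+1)},\qquad J:=\int_0^{\sqrt{S_{1/2}}}\sqrt{\ln\frac1{1-a(r^2)}}\,\mathrm dr .$$

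**Proposition 9 (Value and OSB of a GMB).** *We have $V(G)\asymp\Gamma$ and $b\asymp\Gamma+J$. In particular, the OSB is finite at time zero if and only if both $\Gamma$ and $J$ are finite.*

*Proof.* We first estimate the value. If $n$ indices satisfy $\varsigma_j\ge\varsigma$, the corresponding variables $G_{2^j}$, together with $G_\infty=0$, are at mutual distance at least $\varsigma/\sqrt2$. Proposition 8 and (G3) give $V(G)\gtrsim\Gamma$.

Conversely, suppose that $\Gamma<\infty$. On $[2^j,2^{j+1})$ we have $G_s\le\varsigma_j\zeta_j$, where $\zeta_j=2^{-j/2}\sup_{s\le2^{j+1}}B_s$ satisfies $\mathbb P(\zeta_j>r)\le e^{-r^2/4}$. Hence $\mathbb P(\sup G>r\Gamma)\le\sum_{n\ge1}(n+1)^{-r^2/4}$, and $V(G)\lesssim\Gamma$.

We next bound $b$ from below. Suppose that (16) holds. Then $V(G)\le y$ and $\sqrt{S_{1/2}}=2D(S_{1/2},\infty)\lesssim y$. Theorem 2(ii) gives a $\nu$ with $\mathcal I_\nu(s)\le KyA(s)$ for all $s\in[0,\infty]$. By Lemma 1, $\int R_s\,\mathrm d\nu\lesssim yA(s)$.

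For $r\le\sqrt{S_{1/2}}$, inequality (14) yields $R_{r^2}+R_\infty\ge a(r^2)r\ge r/2$. By Markov's inequality, for a universal constant $C$,

$$\nu(\mathcal B_\infty(r/4))\le\nu(R_{r^2}\ge r/4)\le CyA(r^2)/r .$$

It follows that

$$\sqrt{\ln(1/A(r^2))}\le\psi\big(\nu(\mathcal B_\infty(r/4))\big)+1+\sqrt{\ln^+(Cy/r)} .$$

Integration gives $J\le4\mathcal I_\nu(\infty)+\sqrt{S_{1/2}}+Cy\lesssim y$. Thus $b\gtrsim\Gamma+J$.

For the upper bound, assume that $\Gamma$ and $J$ are finite, and note that $\sqrt{S_{1/2}}\lesssim J$. Fix $v\in(0,1)$ and put $v'=\min\{v,1/2\}$. Consider the auxiliary Gaussian process $-B_{S_{v'}}\mathbb 1(s\ge S_v)$. Let $\Theta\in[0,S_{v'}]$ satisfy $\mathbb P(\Theta\le r)=\frac12(A(r)/v')^2$ for $r<S_{v'}$. Let $\nu$ be the image of the law of $\Theta$ under the map $r\mapsto B_r-B_{S_{v'}}\in H$.

For the auxiliary process and $s<S_v$, we have $R_s\le\sqrt{S_{v'}}\,\mathbb 1(\Theta<s\wedge S_{v'})$. For $s\ge S_v$, we have $R_s=\sqrt\Theta$, and hence $\mathcal I_\nu(s)\le\sqrt2J$. In both cases, $\mathcal I_\nu(s)\lesssim J\min\{A(s)/v',1\}^2$. Optional sampling and Proposition 2 now give, for every $\tau$,

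$$\mathbb E\big[B_{\tau\wedge S_{1/2}};\tau<S_v\big]=-\mathbb E\big[B_{S_{v'}};\tau\ge S_v\big]\lesssim J\,\mathbb E\big[\min\{A(\tau)/v',1\}^2\big].$$

We have $\int_0^1\mathbb 1(\tau<S_v)\,\mathrm dv=a(\tau)$ and $\int_0^1\min\{A/v',1\}^2\,\mathrm dv\le3A$. Integrating in $v$ therefore yields

$$\mathbb E\big[a(\tau)B_{\tau\wedge S_{1/2}}\big]\lesssim J\,\mathbb E[A(\tau)].$$

Finally, any stopping time $\tau'\ge S_{1/2}$ that depends only on the increments after $S_{1/2}$ satisfies $\mathbb E[a(\tau')(B_{\tau'}-B_{S_{1/2}})]=\mathbb E[G_{\tau'}]\le V(G)$. Conditioning on $\mathcal F_{S_{1/2}}$ gives

$$\mathbb E\big[a(\tau)(B_\tau-B_{\tau\wedge S_{1/2}})\big]\le V(G)\,\mathbb P(\tau\ge S_{1/2})\le2V(G)\,\mathbb E[A(\tau)].$$

Adding the last two estimates proves (16) for some $y\lesssim\Gamma+J$. ∎

The term $\Gamma$ accounts for the number of distinct opportunities ahead. The term $J$ accounts for how cheaply one can wait at the beginning. For instance, $J=\infty$ if $a(s)=1-e^{-1/s}$. In that case immediate stopping is never optimal, however high the process starts.

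## 7 Concluding remarks

Theorem 2 and Corollary 1 determine the value and the stopping set of every Gaussian OSP up to a universal factor in the noise. Theorem 3 shows that, at this precision, the covariance and the filtration matter only through the function $D$.

These results do not give the exact OSB, and we have made no attempt to optimize $K$. Remark 3 shows that no exact formula in terms of $m$ and $D$ exists. For smooth GMBs, the integral equation of Azze et al. (2022) remains the tool for exact computation, and Proposition 9 gives the order of its solution in closed form when the mean-reverting level is constant.

Two extensions remain open. One is to several stopping rights, with constants that do not depend on their number. The other is to non-Gaussian diffusion bridges. Proposition 2 relies mainly on exponential martingales, whereas the lower bound uses Gaussianity through Lemma 2, isoperimetry, and the independence of orthogonal increments.
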